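# Exact Degrees-of-Freedom of the K-User Interference Channel with Imperfect CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user single-antenna interference channel in which the transmitters know the fading coefficients up to an error of variance $P^{-\alpha}$, where $P$ is the SNR and $0\le\alpha\le1$. The sum Degrees-of-Freedom (DoF) equals $K/2$ for $\alpha=1$ and $1$ for $\alpha=0$. Between these endpoints, the known bounds do not meet for any $K\ge3$. We close this gap by determining the whole DoF region. The sum DoF is $1+(K/2-1)\alpha$, whether the transmitters share one estimate or hold different ones. In particular, no coding scheme attains the full gain of interference alignment unless the estimation error is at the noise level. The achievable scheme builds on the idea of giving up precision, through quantization, to obtain consistency: the transmitters quantize their estimates so as to agree on which slots to combine. In the converse, we show that every reliable code admits a quantized description of the interference that does not depend on the estimation error, and that the receiver can recover this description along with its message.

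## I. Introduction

### A. Interference Alignment and Channel Knowledge

With perfect Channel State Information at the Transmitters (CSIT), the $K$-user interference channel has $K/2$ DoF [1], [2]. With finite-precision CSIT, it has a single DoF, as Davoodi and Jafar proved with their aligned image sets argument [3]. Channel estimates obtained through training and feedback usually lie between these extremes, with an error variance that decays as $P^{-\alpha}$.

Alignment with limited feedback retains $K/2$ DoF when the error is at the noise level [4]. Running such a scheme at power $P^\alpha$, below a common message as in [5], gives a sum DoF of $1+(K/2-1)\alpha$. The best upper bound that we know of is

$$\min\{K/2,\ 1+(K-1)\alpha\}. \tag{1}$$

Its first term grants perfect CSIT, and its second term lets the transmitters cooperate [3]. For large $K$ and small $\alpha$, the gain over one DoF is thus known only within a factor of about two. For $K=3$, (1) leaves open that $\alpha=1/4$ already yields the full $3/2$ DoF.

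Later uses of aligned image sets cover symmetric $K$-user channels with finite-precision CSIT [6] and two-user MIMO channels with partial CSIT [7]. To our knowledge, the case $K\ge3$, $0<\alpha<1$ has remained open.

### B. Distributed CSIT and Consistency

Separate transmitters (TXs) may also hold different estimates. For the three-user MIMO interference channel, [8] shows that the DoF associated with the worst precision remains achievable.

For the Network MISO channel, where all TXs know all messages, Bazco-Nogueras, de Kerret, Gesbert and Gresset [9] showed that a TX gains by quantizing its estimate. It loses precision, but its action becomes predictable by a TX holding another estimate. We apply this trade-off to the interference channel to construct a code.

### C. Main Contributions

- We determine the DoF region for every $K$ and $\alpha$, with centralized or distributed CSIT. The main novelty is the converse, which holds for arbitrary, possibly nonlinear, codes.
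- We prove a structural property of reliable codes (Lemma 3). Each receiver (RX) has a resolution, varying over time, at which it can decode its message. At this resolution it also recovers every interfering codeword, except for its lowest $\alpha\log P$ visible bits per slot.
- For three users with unequal precisions, we bound the sum DoF in terms of the second-best precision. A single better-informed TX brings no gain in sum DoF.

*Notations:* Logarithms are in base 2, and $H(\cdot)$ denotes entropy. The symbols $\wedge$, $\vee$ and $(\cdot)^+$ denote the entrywise minimum, maximum and positive part. For a nonnegative vector $\ell$, we write $|\ell|=\sum_t\ell_t$. For blocklength $n$, $F\lesssim F'$ means $F\le F'+Cn\log\log P+o(n)$ for all large $P$. Here $C$ depends only on $K$, and $o(n)$ refers to $n\to\infty$ with $P$ fixed.

## II. Problem Formulation

### A. Transmission Model

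TX $i$ sends a uniform message $W_i$ of rate $R_i$ to RX $i$, for $i=1,\dots,K$, with $K\ge2$. The messages are independent. In slot $t=1,\dots,n$, RX $i$ observes

$$Y_i(t)=\sum_{k=1}^K G_{ik}(t)X_k(t)+N_i(t),$$

where all gains and noise samples are i.i.d. $\mathcal{CN}(0,1)$. The inputs satisfy $\frac1n\sum_t\mathbb E|X_k(t)|^2\le P$.

### B. CSIT Model

As in [9], TX $j$ holds the estimate

$$\hat G^{(j)}(t)=\sqrt{1-P^{-\alpha_j}}\;G(t)+P^{-\alpha_j/2}\Delta^{(j)}(t),\qquad 0\le\alpha_j\le1,$$

where $\Delta^{(j)}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of the channel. With *centralized* CSIT, all TXs have the same estimate. With *distributed* CSIT, the $\Delta^{(j)}$ are independent.

The codeword $X_j$ is a function of $W_j$ and of the estimates of TX $j$. There is no other feedback. The converse allows TX $j$ to see its estimates for the whole block in advance, whereas our scheme uses only the current one. The RXs know $\mathcal G$, the collection of all channel matrices and all estimates.

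### C. Figure of Merit

Rates are achievable if the error probability vanishes as $n\to\infty$. The DoF region is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k(P)/\log P$ with achievable rates $R_k(P)$.

## III. Quantized Signals

For $z\in\mathbb C$ and an integer $a\ge0$, let

$$[z]_a=\big(\lfloor 2^{-a}\,\mathrm{Re}\,z\rfloor,\ \lfloor 2^{-a}\,\mathrm{Im}\,z\rfloor\big)\in\mathbb Z^2 .$$

A *profile* is a vector $\ell$ of $n$ nonnegative integers. For $Z\in\mathbb C^n$, we write $[Z]_\ell=([Z_t]_{\ell_t})_t$.

These quantizers are nested. If $a\le b$, then $[z]_a$ determines $[z]_b$, and given $[z]_b$ there are $4^{b-a}$ possible values of $[z]_a$. In particular, the pair $([Z]_\ell,[Z]_h)$ is equivalent to $[Z]_{\ell\wedge h}$. Errors of the order of the step size cost little.

**Lemma 1.** *Let $\hat Z\in\mathbb C^n$ and the profile $\ell$ be functions of a random variable $\Omega$. If*

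$$\frac1n\sum_t\mathbb E\log\big(1+4^{-\ell_t}|Z_t-\hat Z_t|^2\big)=O(1),$$

*then $H([Z]_\ell\mid\Omega)=O(n)$.*

*Proof:* See Appendix A. ∎

## IV. Main Results

**Theorem 1.** *Let $\alpha_1=\dots=\alpha_K=\alpha$. With centralized or distributed CSIT, the DoF region is the set of nonnegative tuples satisfying*

$$\sum_{k\in S}d_k\le 1+\Big(\frac{|S|}{2}-1\Big)\alpha\qquad\text{for all } S\subseteq\{1,\dots,K\},\ |S|\ge2. \tag{2}$$

*Proof:* Achievability is shown in Section IV-B and the converse in Section V. ∎

**Corollary 1.** *The sum DoF is $1+(K/2-1)\alpha$. For $K\ge3$, it equals $K/2$ if and only if $\alpha=1$.*

**Theorem 2.** *Let $K=3$, with distributed CSIT and $\alpha_1\ge\alpha_2\ge\alpha_3$. The sum DoF is at most $1+\alpha_2/2$, with equality if $\alpha_2=\alpha_3$.*

*Proof:* See Section V-E. ∎

*Remark 1:* The converses remain valid if all TXs know the direct gains $G_{kk}$ exactly, because only the uncertainty in the cross gains is used. The scheme below uses no CSIT on the direct gains.

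### A. Converse: Some Insights

Picture the signal in a slot as a stack of binary digits. Lemma 3 gives each RX a *floor* in each slot, below which it may discard its observation. Just above the floor lies a *window* of $\alpha\log P$ bits. The RX can decode every interferer above the window, so alignment is confined to the window.

Suppose that all RXs had the same floor. The digits above the window would then act as a common message, and within the window the pairwise bound of [1] would apply. This leads to (2).

The difficulty is that the floors differ among RXs and among slots, and that codewords are correlated across slots. We therefore visit the RXs in a random order and derive a recursion whose cost is additive over slots. A counting argument then shows that no arrangement of floors does better than equal floors at the bottom of the stack.

### B. Proposed Transmission Scheme

For $\alpha=0$, time sharing achieves (2). Otherwise, fix $0<\beta<\alpha$ and a small $\varepsilon>0$.

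The scheme combines slots with nearly equal cross gains, as in ergodic and blind alignment [10], [11]. All TXs must make the same discrete choice of slots, which we ensure with the quantization of [9]. No TX keeps a slot counter, so a disagreement does not propagate.

*1) Quantizing the CSIT:* Let $q=P^{-\beta/2}$. The *class* of a matrix is obtained by rounding the real and imaginary parts of its off-diagonal entries down to multiples of $q$. A slot is *$c$-consistent* if the true channel and all the estimates have class $c$. Let $p_c$ be the probability of this event.

**Lemma 2.** $\sum_c p_c=1-O(P^{-(\alpha-\beta)/3})$.

*Proof:* See Appendix A. ∎

For large $P$, we retain finitely many classes, with $p_c>0$ and total probability at least $1-\varepsilon$.

*2) Aligning the interference:* Fix an integer $L\ge\varepsilon^{-3}$. For each retained class $c$, divide time into frames of length $\tau_c=\lceil2L(1+\varepsilon)/p_c\rceil$. For each class and each of its frames, TX $k$ has a vector $s_k\sim\mathcal{CN}(0,P^\beta I_L)$ of symbols from a random Gaussian codebook.

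Let $u(t)$ be i.i.d. uniform unit vectors in $\mathbb C^L$, drawn as part of the random code. If the estimate of TX $k$ in slot $t$ has a retained class $c$, it sends $u(t)^{\mathsf T}s_k$, using the vector of the current frame of class $c$. Otherwise it sends zero.

By Chebyshev's inequality, a frame of class $c$ contains at least $2L$ slots that are $c$-consistent with probability at least $1-\varepsilon$. In the first $2L$ of them, RX $i$ observes

$$y=DUs_i+U\sum_{k\ne i}c_{ik}s_k+r .$$

The rows of $U$ are the vectors $u(t)^{\mathsf T}$, and $D$ is the diagonal matrix of direct gains. Given the channel, each entry of $r$ has variance at most $1+2(K-1)q^2P^\beta=2K-1$.

Consistency depends only on off-diagonal entries. Hence the law of the square matrix $[DU\ \ U]$ depends on neither $c$ nor $P$. Its determinant is a nonzero polynomial, as one sees by taking $U$ to be two stacked identity matrices and $D=\mathrm{diag}(I_L,-I_L)$. The matrix is therefore almost surely invertible. With probability at least $1-\varepsilon$, its smallest singular value exceeds a positive constant depending only on $L$ and $\varepsilon$.

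Thus, with probability at least $1-2\varepsilon$, the RX recovers $s_i$ with bounded mean square error. Coding across the i.i.d. frames of class $c$ delivers $(1-2\varepsilon)L(\beta\log P-O(1))$ bits per frame. Since $L/\tau_c\ge p_c/(2+3\varepsilon)$, each user obtains at least $\beta(1-\varepsilon)(1-2\varepsilon)/(2+3\varepsilon)$ DoF.

*3) Adding a common layer:* One TX, say TX $k$, superimposes a Gaussian codeword of power $P/2$ and rate $(1-\beta)\log P-O(1)$. Every RX decodes it while treating the signals of power $P^\beta$ as noise, and then subtracts it.

Letting $\varepsilon\to0$ and $\beta\to\alpha$, we achieve $(1-\alpha)\mathbf e_k+\frac\alpha2\mathbf 1$, where $\mathbf e_k$ is the $k$-th unit vector. The point $\mathbf e_k$ is achieved by single-user transmission.

*4) Covering the region:* The DoF region is closed, convex and closed downwards. It suffices to compare weighted sums. Let $d$ satisfy (2), and consider nonnegative weights whose maximum is, without loss of generality, $w_1=1$. Put $\Lambda=\sum_{j\ge2}w_j$.

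If $\Lambda\le1$, then

$$w\cdot d=(1-\Lambda)d_1+\sum_{j\ge2}w_j(d_1+d_j)\le1,$$

and the value $1$ is attained by $\mathbf e_1$.

If $\Lambda\ge1$, then $w$ is a convex combination of indicator vectors of sets $S\ni1$ with $|S|\ge2$. Hence (2) gives $w\cdot d\le1-\alpha+\frac\alpha2\sum_jw_j$. This value is attained by $(1-\alpha)\mathbf e_1+\frac\alpha2\mathbf 1$. ∎

## V. Proof of the Converse

Fix $P$ and a sequence of reliable codes. Sections V-A to V-C allow arbitrary exponents $\alpha_j$.

### A. Reduction to Finite Alphabets

This step follows [3]. Let $B=\lceil\frac12\log P\rceil$. Define $\bar X_k(t)$ by rounding the real and imaginary parts of $X_k(t)$ down to integers and reducing them modulo $2^{B-1}$. Set

$$T_i(t)=\sum_kG_{ik}(t)\bar X_k(t),\qquad \bar Y_i=[T_i]_0 .$$

By Lemma 1 and the power constraint, the discarded digits $\Omega_0=([X_k]_{B-1})_k$ have entropy $O(n)$. Given $(\bar Y_i,\Omega_0,\mathcal G)$, each $Y_i(t)$ is known up to an error with bounded second moment. The Gaussian maximum-entropy bound, compared with the entropy of the noise, gives $I(W_i;Y_i\mid\bar Y_i,\Omega_0,\mathcal G)=O(n)$. By Fano's inequality,

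$$H(W_i\mid\bar Y_i,\mathcal G)\lesssim0 . \tag{3}$$

### B. The Resolution of a Receiver

Let $\mathcal G_{-i}$ denote the estimates of the TXs other than TX $i$. We can write

$$G_{ik}(t)=M_{ik}(t)+\sigma_iE_{ik}(t),$$

where $M$ is a function of $\mathcal G_{-i}$, and the $E_{ik}(t)$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of $\mathcal G_{-i}$. Gaussian conditioning gives $\sigma_i^{-2}=1+\sum_j(P^{\alpha_j}-1)$, where the sum runs over the distinct estimates in $\mathcal G_{-i}$. Therefore

$$A_i\triangleq\lceil\log(1/\sigma_i)\rceil=\tfrac12\max_{j\ne i}\alpha_j\,\log P+O(1). \tag{4}$$

**Lemma 3.** *For each $i$ there is a random profile $\ell^i\in\{0,\dots,B\}^n$, which is a function of the messages and of $\mathcal G$, such that $\tilde Y_i=[T_i]_{\ell^i}$ satisfies*

$$H\Big(W_i,\ \big([\bar X_k]_{\ell^i+A_i}\big)_{k\ne i}\ \Big|\ \tilde Y_i,\ \ell^i,\ \mathcal G\Big)\lesssim0 .$$

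*Proof:* See Appendix B. ∎

We condition from now on on $\mathcal C=(\mathcal G,\ell^1,\dots,\ell^K)$. The profiles have entropy at most $Kn\log(B+1)\lesssim0$. Consequently,

$$H(W_j\mid\mathcal C)\gtrsim nR_j,\qquad \sum_jH(W_j\mid\mathcal C)\lesssim H(W_1,\dots,W_K\mid\mathcal C).$$

The difference between the two sides of the second relation is a relative entropy with respect to the product of the marginals. Data processing thus gives, for any functions $U_j$ of $(W_j,\mathcal C)$,

$$\sum_jH(U_j\mid\mathcal C)\lesssim H(U_1,\dots,U_K\mid\mathcal C)\le\sum_jH(U_j\mid\mathcal C). \tag{5}$$

### C. Removing One Receiver

For a profile $h$ that is a function of $\mathcal C$, define

$$e_j(h)=H\big(W_j\mid[\bar X_j]_h,\mathcal C\big),\qquad F(S,h)=\sum_{j\in S}e_j(h).$$

Thus $F(S,h)$ is the information that remains in the messages of $S$ once all digits above the height $h$ are revealed. Since $[\bar X_j]_B$ is constant, $F(S,B)\gtrsim n\sum_{j\in S}R_j$.

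**Lemma 4.** *Let $i\in S$ and $m=|S|-1$. Put $h'=h\wedge(\ell^i+A_i)$ and $h''=h\wedge\ell^i$. Then*

$$F(S,h)\lesssim2\,\mathbb E\big|(h-\ell^i)^+\big|+\Big(1-\frac1m\Big)F(S\setminus i,h')+\frac1m\,F(S\setminus i,h''), \tag{6}$$

*where the last two terms are omitted if $m=0$.*

*Proof:* Define

$$\Omega=\big(\mathcal C,\ (W_k)_{k\notin S},\ ([\bar X_k]_h)_{k\in S}\big),\qquad \Omega'=\big(\Omega,\ W_i,\ ([\bar X_k]_{h'})_{k\in S\setminus i}\big).$$

Given $\Omega$, the value $T_i(t)$ is known to within $\sqrt2\,2^{h_t}\sum_k|G_{ik}(t)|$. By Lemma 1, $H([T_i]_{h\vee\ell^i}\mid\Omega)=O(n)$. Refining to the profile $\ell^i$ gives

$$H(\tilde Y_i\mid\Omega)\lesssim2\,\mathbb E\big|(h-\ell^i)^+\big| . \tag{7}$$

Lemma 3 and nesting give $H(\Omega'\mid\tilde Y_i,\Omega)\lesssim0$. Hence

$$H(\tilde Y_i\mid\Omega)\gtrsim H(\Omega'\mid\Omega)+H(\tilde Y_i\mid\Omega'). \tag{8}$$

By (5),

$$H(\Omega'\mid\Omega)\gtrsim e_i(h)+\sum_{k\in S\setminus i}\big(e_k(h)-e_k(h')\big)=F(S,h)-F(S\setminus i,h'). \tag{9}$$

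This proves the case $m=0$.

If $m\ge1$, fix $j\in S\setminus i$ and let $W_{-j}$ denote all messages but $W_j$. Given $(W_{-j},\mathcal C)$, the observation $\tilde Y_i$ determines $\bar X_j(t)$ to within $\sqrt2\,2^{\ell^i_t}/|G_{ij}(t)|$. Since $\mathbb E\log(1+2/|G_{ij}(t)|^2)$ is finite, Lemma 1 and (5) give

$$H(\tilde Y_i\mid\Omega')\ge H(\tilde Y_i\mid\Omega',W_{-j})\gtrsim H\big([\bar X_j]_{\ell^i}\mid[\bar X_j]_{h'},\mathcal C\big)=e_j(h')-e_j(h''). \tag{10}$$

Averaging (10) over the $m$ choices of $j$ and combining with (7)–(9) yields (6). ∎

### D. Merging the Previous Steps

Under the assumptions of Theorem 1, all $A_i$ have a common value $A$. We read the two weights in (6) as probabilities.

**Lemma 5.** *Let $s\ge2$, let $A\ge0$ be an integer, and let $\lambda_1,\dots,\lambda_s\in\{0,\dots,B\}$. Start at height $h=B$ and visit the indices in uniformly random order. On visiting $i$, pay $(h-\lambda_i)^+$. Then, if $m\ge1$ indices remain, replace $h$ by $h\wedge\lambda_i$ with probability $1/m$ (a "reset"), and by $h\wedge(\lambda_i+A)$ otherwise. The expected total payment is at most $B+(s/2-1)A$.*

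*Proof:* See Appendix C. ∎

Fix $S$ with $|S|=s\ge2$. Apply (6) repeatedly, starting from $F(S,B)$ and averaging at each step over the choice of $i$ among the remaining users. Every height profile that arises is a function of $\mathcal C$. The error terms are negligible because the recursion has depth $s\le K$.

The resulting bound is twice the expectation of a sum over slots. The term of slot $t$ is exactly the expected payment of Lemma 5 with $\lambda_i=\ell^i_t$. Therefore

$$n\sum_{k\in S}R_k\lesssim F(S,B)\lesssim2n\Big(B+\Big(\frac s2-1\Big)A\Big).$$

Letting $n\to\infty$ and using (4), we obtain

$$\sum_{k\in S}R_k\le\Big(1+\Big(\frac s2-1\Big)\alpha\Big)\log P+O(\log\log P).$$

This proves (2) and completes the proof of Theorem 1. ∎

### E. Proof of Theorem 2

For any $h$, applying (6) to RX 2 and then to RX 3 gives

$$F(\{2,3\},h)\lesssim2\,\mathbb E|(h-\ell^2)^+|+2\,\mathbb E|(h\wedge\ell^2-\ell^3)^+|\le2\,\mathbb E|h| .$$

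Now apply (6) with $S=\{1,2,3\}$, $i=1$ and $h=B$:

$$n(R_1+R_2+R_3)\lesssim2\big(nB-\mathbb E|\ell^1|\big)+\big(\mathbb E|\ell^1|+nA_1\big)+\mathbb E|\ell^1|=n(2B+A_1).$$

By (4), $A_1=\frac{\alpha_2}{2}\log P+O(1)$, which gives the upper bound. The scheme of Section IV-B only requires $\beta<\min_j\alpha_j$, so it achieves $1+\alpha_3/2$. ∎

## VI. Conclusions

The sum DoF of the $K$-user interference channel is linear in the CSIT precision exponent. Aligning below power $P^\alpha$ and sending a common message above it is optimal, and sharing equally precise estimates among the TXs does not enlarge the DoF region. Quantization provides the agreement that the scheme needs, and it also identifies what an RX can learn from an arbitrary code. The DoF with general unequal precisions, and with multiple antennas, is not determined here.

## Appendix A: Proofs of Lemma 1 and Lemma 2

*Lemma 1:* The difference $D_t=[Z_t]_{\ell_t}-[\hat Z_t]_{\ell_t}\in\mathbb Z^2$ satisfies $|D_t|\le\sqrt2+2^{-\ell_t}|Z_t-\hat Z_t|$. Apply Gibbs' inequality with the distribution on $\mathbb Z^2$ proportional to $(1+|d|^2)^{-2}$. It gives $H(D_t)\le O(1)+2\,\mathbb E\log(1+|D_t|^2)$. Summing over $t$ proves the claim. ∎

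*Lemma 2:* We use the edge-and-center argument of [9, Lemma 1]. Let $\eta=P^{-(\alpha-\beta)/3}$. A real coordinate of $G(t)$ is Gaussian, so it lies within $\eta q$ of a multiple of $q$ with probability $O(\eta)$.

Each estimate of this coordinate has mean square error at most $2P^{-\alpha}$. The error therefore exceeds $\eta q$ with probability $O(P^{\beta-\alpha}/\eta^2)=O(\eta)$. Outside these two events, the coordinate and its estimate are rounded to the same value. A union bound over coordinates and TXs concludes the proof. ∎

## Appendix B: Proof of Lemma 3

The collision estimate in Step 1 follows the aligned image sets argument of [3]. The new element is Step 2, which keeps the profile that dominates this estimate and turns it into a quantizer.

Fix $i$, and write $X=(\bar X_k)_{k\ne i}$. Given $\mathcal G_{-i}$, the variable $X$ is independent of the errors $E_{ik}(t)$. Let $p$ be its conditional distribution. For $x=(x_k)_{k\ne i}$, define

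$$I_t(x)=\sum_{k\ne i}G_{ik}(t)x_k(t),\qquad J(x)=[I(x)]_0,$$

$$Z_t(x)=\frac1{\kappa_t}\sum_{k\ne i}M_{ik}(t)x_k(t),\qquad \kappa_t=1+\sum_{k\ne i}|M_{ik}(t)|.$$

For a profile $\ell$, the *quantized description* of $x$ is

$$v_\ell(x)=\Big([Z(x)]_\ell,\ \big([x_k]_{\ell+A_i}\big)_{k\ne i}\Big)\in\mathbb Z^{2Kn}.$$

It does not depend on the estimation errors.

### Step 1: Probability of a collision

For two possible inputs $x,x'$, let

$$\rho_t=\max\Big\{1,\ |Z_t(x-x')|,\ 2^{-A_i}\max_{k\ne i}|x_k(t)-x'_k(t)|\Big\}\in[1,2^B].$$

Given $\mathcal G_{-i}$, the variables $I_t(x-x')$ are independent over $t$. Each is complex Gaussian, with a mean $\mu$ and a standard deviation $\nu$ satisfying $\max\{1,|\mu|,\nu\}\ge\rho_t$.

The equality $J(x)=J(x')$ requires $|I_t(x-x')|\le\sqrt2$ for every $t$. For each $t$, this has probability at most $16/\rho_t^2$:

- If $\rho_t\le4$, the bound is trivial.
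- If $\nu\ge\rho_t$, the probability is at most $2/\nu^2$.
- Otherwise $|\mu|\ge\rho_t>4$, and the probability is at most $2\nu^{-2}e^{-|\mu|^2/(4\nu^2)}\le8/(e|\mu|^2)$.

Put $\ell_t=\lceil\log\rho_t\rceil\in\{0,\dots,B\}$. The collision probability is then at most $64^n4^{-|\ell|}$. Moreover, $\|v_\ell(x)-v_\ell(x')\|_\infty\le1$.

### Step 2: Choice of the profile

Define

$$\pi_\ell(v)=p\{x':\|v_\ell(x')-v\|_\infty\le1\},\qquad\text{so that}\qquad\sum_v\pi_\ell(v)\le3^{2Kn}.$$

Let $\ell^i$ maximize $4^{-|\ell|}\pi_\ell(v_\ell(X))$ over $\ell\in\{0,\dots,B\}^n$, with ties broken lexicographically. Let $V=v_{\ell^i}(X)$.

Let $X'$ be a copy of $X$ generated from independent messages. Grouping the values of $X'$ according to the profile of Step 1, we get

$$\Pr\big(J(X')=J(X)\mid X,\mathcal G_{-i}\big)\le\big(64(B+1)\big)^n\,4^{-|\ell^i|}\,\pi_{\ell^i}(V).$$

By Jensen's inequality,

$$
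\begin{aligned}
H(J(X)\mid\mathcal G)&=\mathbb E\big[-\log\Pr(J(X')=J(X)\mid X,\mathcal G)\big]\\
&\ge\mathbb E\big[-\log\Pr(J(X')=J(X)\mid X,\mathcal G_{-i})\big]\\
&\gtrsim2\,\mathbb E|\ell^i|+\mathbb E\big[-\log\pi_{\ell^i}(V)\big].
\end{aligned}
$$

For each value of $\mathcal G_{-i}$, the function $\pi_\ell(v)/\big(3^{2Kn}(B+1)^n\big)$ is a sub-probability on the pairs $(\ell,v)$. Gibbs' inequality therefore gives $\mathbb E[-\log\pi_{\ell^i}(V)]\gtrsim H(\ell^i,V\mid\mathcal G_{-i})$. Hence

$$H(J(X)\mid\mathcal G)\gtrsim2\,\mathbb E|\ell^i|+H(V\mid\ell^i,\mathcal G). \tag{11}$$

### Step 3: Recovery from the quantized observation

Given $(W_i,\mathcal G)$, the observation $\bar Y_i$ determines $J(X)$ up to $O(n)$ bits, by Lemma 1. Also, $J(X)$ is independent of $W_i$ given $\mathcal G$. With (3), this gives

$$H(\bar Y_i\mid\mathcal G)\gtrsim nR_i+H(J(X)\mid\mathcal G).$$

On the other hand, nesting gives

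$$H(\bar Y_i\mid\mathcal G)\le H(\ell^i)+H(\tilde Y_i\mid\ell^i,\mathcal G)+2\,\mathbb E|\ell^i| .$$

Combining these two relations with (11), the terms $2\,\mathbb E|\ell^i|$ cancel:

$$H(\tilde Y_i\mid\ell^i,\mathcal G)\gtrsim nR_i+H(V\mid\ell^i,\mathcal G)\ge H(W_i,V\mid\ell^i,\mathcal G). \tag{12}$$

Finally, write

$$T_i(t)=G_{ii}(t)\bar X_i(t)+\kappa_tZ_t(X)+\sigma_i\sum_{k\ne i}E_{ik}(t)\bar X_k(t).$$

Since $\sigma_i2^{A_i}<2$, the tuple $(W_i,V,\ell^i,\mathcal G)$ determines $T_i(t)$ to within $\sqrt2\,2^{\ell^i_t}\big(\kappa_t+2\sum_{k\ne i}|E_{ik}(t)|\big)$. Lemma 1 gives $H(\tilde Y_i\mid W_i,V,\ell^i,\mathcal G)=O(n)$. By the chain rule and (12),

$$H(W_i,V\mid\tilde Y_i,\ell^i,\mathcal G)=H(W_i,V\mid\ell^i,\mathcal G)+H(\tilde Y_i\mid W_i,V,\ell^i,\mathcal G)-H(\tilde Y_i\mid\ell^i,\mathcal G)\lesssim0 .$$

As $V$ contains $([\bar X_k]_{\ell^i+A_i})_{k\ne i}$, the lemma follows. ∎

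## Appendix C: Proof of Lemma 5

For $y\in\{0,\dots,B-1\}$, let $N_y$ count the indices $i$ such that $\lambda_i\le y<h$ when $i$ is visited. The total payment is $\sum_yN_y$.

At level $y$, call $i$ *deep* if $\lambda_i+A\le y$, and *shallow* if $\lambda_i\le y<\lambda_i+A$. The level is *closed* once $h\le y$, and it then receives no further counts. A visit to a deep index closes the level. A visit to a shallow index closes it only upon a reset. Other visits do not affect it.

If $A=0$, then $N_y\le1$ for all $y$ and we are done. Assume $A\ge1$.

### A. A level without deep indices

Let $f(s,b)$ be the expectation of $N_y$ when $b\ge1$ of the $s$ indices are shallow and none is deep. We claim that

$$f(s,b)-1\le\varphi(s,b)\triangleq\frac{(b-1)(s-2)}{s+b-2}. \tag{13}$$

This holds with equality if $b=1$ or $s=2$. For $s\ge3$ and $b\ge2$, conditioning on the first visit gives

$$f(s,b)-1=\frac bs\cdot\frac{s-2}{s-1}\,f(s-1,b-1)+\frac{s-b}{s}\big(f(s-1,b)-1\big),$$

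where the second term is absent if $b=s$. With $r=s+b-2$, we have

$$1+\varphi(s-1,b-1)=\frac{(b-1)(s-2)}{r-2},\qquad \varphi(s-1,b)=\frac{(b-1)(s-3)}{r-1}.$$

By induction on $s$,

$$
\begin{aligned}
\frac{f(s,b)-1}{\varphi(s,b)}&\le\frac bs\cdot\frac{(s-2)r}{(s-1)(r-2)}+\frac{s-b}{s}\cdot\frac{(s-3)r}{(s-2)(r-1)}\\
&=1+\frac{b(s-b)}{s}\left(\frac1{(s-1)(r-2)}-\frac1{(s-2)(r-1)}\right).
\end{aligned}
$$

This is at most $1$, because $(s-1)(r-2)-(s-2)(r-1)=b-2\ge0$. Thus (13) holds.

### B. Summing over the levels

Partition the levels by their residue modulo $A$. Within one residue class, each index is shallow at no more than one level.

Consider a class in which some level is at least $\min_i\lambda_i$, and let $y_0$ be the lowest such level. Lower levels of the class contribute nothing. No index is deep at $y_0$, since otherwise $y_0-A$ would also qualify. Let $b\ge1$ indices be shallow at $y_0$, so that $\mathbb EN_{y_0}\le1+\varphi(s,b)$.

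At every higher level of the class, these $b$ indices are deep. Each counted index there, except the last one, is shallow, precedes all $b$ of them, and does not reset. For a given index, the last two conditions hold together with probability at most

$$\frac1{b+1}\Big(1-\frac1{s-1}\Big).$$

At most $s-b$ indices are shallow at the higher levels. Summing over the class, we obtain

$$\sum_{y\ge y_0}(\mathbb EN_y-1)\le(s-2)\left(\frac{b-1}{s+b-2}+\frac{s-b}{(b+1)(s-1)}\right). \tag{14}$$

For $s=2$, the right-hand side is zero. For $s\ge3$,

$$(b+1)(s-1)-2(s+b-2)=(b-1)(s-3)\ge0,$$

so the bracket in (14) is at most $\frac{2(b-1)+(s-b)}{2(s+b-2)}=\frac12$.

Each of the $A$ residue classes thus contributes at most $(s-2)/2$ beyond one unit per level. The expected payment is at most $B+A(s-2)/2$. ∎
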